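# Inconsistency at the boundary: The multivariate Grenander estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary behavior of the maximum likelihood estimator $\hat f_n$ of a bounded scale mixture of uniform densities $f$ on $(0,\infty)^d$, $d\ge2$. Pavlides and Wellner conjectured that $\hat f_n(0)$ is of order at most $(\log n)^{d-1}$, and Gao and Wellner that it is bounded in probability by some power of $\log n$. We disprove the first conjecture and prove the second. For every bounded $f$, $\hat f_n(0)=o_P\{(\log n)^d\}$, and no smaller bound holds for all such $f$. Under a weak continuity condition at the origin, $\hat f_n(0)/\{(\log n)^{d-1}\log\log n\}$ converges in probability to $f(0)/(d-2)!$, and the fluctuations of $\hat f_n(0)$ are of exact order $(\log n)^{d-1}$. If $f$ is also continuous, then $\hat f_n$ is uniformly consistent on $\{x:nx_1\cdots x_d\ge a_n\}$ if and only if $a_n/\log\log n\to\infty$.

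## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations from a density on $(0,\infty)^d$ of the form

$$f(x)=\mu\{y:y\ge x\},\qquad \int|y|\,\mu(dy)=1.\tag{1.1}$$

Here $\mu$ is a measure on $(0,\infty)^d$, vectors are ordered coordinatewise, and $|y|=y_1\cdots y_d$. Thus $f$ is a mixture of the uniform densities on the boxes $(0,y]$, and $f(0)=\sup f$ is the total mass of $\mu$. Let $\hat f_n$ be the maximum likelihood estimator (MLE) of $f$ over all such mixtures. When $d=1$ this is the estimator of Grenander (1956), which is inconsistent at the origin. Woodroofe and Sun (1993) proved that if $f(0)<\infty$, then

$$\hat f_n(0)/f(0)\Rightarrow 1/U,\tag{1.2}$$

where $U$ is uniform on $(0,1)$ and $\Rightarrow$ is weak convergence. Kulikov and Lopuhaä (2006) and Balabdaoui, Jankowski, Pavlides, Seregin and Wellner (2011) give a detailed account of the one-dimensional estimator near zero.

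The estimator for $d\ge2$ was introduced by Pavlides and Wellner (2012), who proved that it exists, is almost surely unique and is consistent in $L_1$. In their Section 5 they conjectured that $\hat f_n(0)$ is of order at most $(\log n)^{d-1}$ whenever $f(0)<\infty$. Gao and Wellner (2013), Section 5.3, stated the weaker conjecture that $\hat f_n(0)=O_P\{(\log n)^\beta\}$ for some $\beta$ depending on $d$.

The closest later work is that of Kim, Kur and Guntuboyina (2024). For compactly supported densities that are bounded above and below, they show that the squared Hellinger error is of order at most $n^{-2/3}(\log n)^{4d-2}$. They obtain nearly parametric rates for piecewise constant densities. They also convert Hellinger bounds into bounds on $\hat f_n(x)$, but these become infinite as $|x|\to0$.

We settle both conjectures. We show that $\hat f_n(0)=o_P\{(\log n)^d\}$ for every bounded $f$, and that this bound cannot be improved. So the conjecture of Gao and Wellner is true, with best exponent $\beta=d$, and that of Pavlides and Wellner is false. A more precise result holds if

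$$\omega(t):=f(0)-f(t,\dots,t)=O\{(\log 1/t)^{-\kappa}\}\quad\text{as }t\downarrow0,\ \text{for some }\kappa>2d.\tag{1.3}$$

In that case

$$\hat f_n(0)=f(0)\,\ell_n\{\log\ell_n+O_P(1)\},\qquad \ell_n:=\frac{(\log n)^{d-1}}{(d-1)!},\tag{1.4}$$

and the $O_P(1)$ term is nondegenerate. The order $(\log n)^{d-1}$ is therefore exceeded even for the uniform density on a cube. In contrast with (1.2), the leading term in (1.4) is not random. We also find the exact order of the width of the boundary layer in which uniform consistency fails. The proofs use no entropy bounds. They localize the likelihood equations, so that the mass the MLE assigns to a dyadic cell is controlled by the observations in a single box.

Section 2 develops these local bounds. The results on $\hat f_n(0)$ are in Section 3, and the boundary layer is studied in Section 4. Section 5 discusses the results and what remains open. Two calculations are deferred to the Appendix.

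## 2. Local bounds

From now on $d\ge2$, $n\ge3$ and $f(0)<\infty$. Multiplying the first coordinate of every observation by $f(0)$ divides both $f(0)$ and $\hat f_n(0)$ by $f(0)$, and preserves (1.3). We therefore assume that $f(0)=1$, except in the statements of the theorems. Then $\mu$ is a probability measure and $\omega(t)=\mu\{y:\min_jy_j<t\}$.

Constants $C$ depend only on $d$, while constants $C_f$ may also depend on $f$. We write $\mathbf 1=(1,\dots,1)$, $N(B)$ for the number of observations in $B$, and $\|\cdot\|_p$ for the $L_p$ norm of a random variable.

We use two results from Section 3 of Pavlides and Wellner (2012). First, $\hat f_n(x)=\mu_n\{y:y\ge x\}$ for a finitely supported measure $\mu_n$ with $\int|y|\,d\mu_n=1$, and

$$J(y):=\sum_{i:X_i\le y}\frac1{\hat f_n(X_i)}\le n|y|\quad\text{for all }y,\quad\text{with equality at the atoms of }\mu_n.\tag{2.1}$$

This is the usual gradient condition for a mixture likelihood [Lindsay (1983)]. Second,

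$$\int|\hat f_n-f|\to0\qquad\text{a.s.}\tag{2.2}$$

Taking $y=X_i$ in (2.1) gives

$$\hat f_n(X_i)\ge 1/S_i,\qquad\text{where } S_i:=n|X_i|.\tag{2.3}$$

### 2.1. The mass of one cell

Let $\mathcal Q=\{2^k:k\in\mathbb Z\}^d$. The *cells* $(q/2,q]$, $q\in\mathcal Q$, partition $(0,\infty)^d$. Put

$$M_q=\mu_n(q/2,q],\qquad N_q=N(0,q],\qquad s_q=n|q|.$$

By (1.1), $EN_q=s_q\varphi(q)$, where

$$\varphi(q)=\int\theta(q,y)\,\mu(dy)\le1,\qquad \theta(q,y)=\prod_{j=1}^d\min(1,y_j/q_j).$$

**Lemma 2.1.** *For every $q\in\mathcal Q$, $M_q\le2^dN_q/s_q$. In particular, $EM_q\le2^d\varphi(q)$.*

*Proof.* Let $g(x)=\mu_n\{y\in(q/2,q]:y\ge x\}$ and $\rho=g/\hat f_n$, with $0/0=0$. Then $0\le\rho\le1$, and $\rho$ vanishes off $(0,q]$. Integrating the equality in (2.1) over the cell gives

$$2^{-d}s_qM_q\le I:=n\int_{(q/2,q]}|y|\,\mu_n(dy)=\sum_i\rho(X_i)\le N_q.\tag{2.4}$$

∎

This bound does not tend to zero as $s_q$ grows. The next result improves it when the observations are spread evenly in at least one coordinate direction.

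Fix $q$, an index $j$ and an integer $K\ge1$. Let $D$ be the map that multiplies the $j$th coordinate by $4$. Partition $(0,q]$ into $K^d$ translates $b$ of $(0,q/K]$, and put $b'=D(b+q/K)$. The boxes $b'$ are disjoint and lie in $(0,8q]$, and each has four times the volume of $b$. Let

$$W=\sum_b\{4N(b)-N(b')\}_+ .$$

**Proposition 2.2.** *For all $q$, $j$ and $K$,*

$$M_q^2\le C\,\frac{N_q}{s_q}\Big(\frac{N_q}{Ks_q}+\frac W{s_q}\Big).\tag{2.5}$$

*Proof.* We may assume that $N_q>0$. Use $g$, $\rho$ and $I$ from (2.4), and let $H=\{x:x_j>q_j/4\}$.

For $y$ in the cell, let $y^\circ$ be $y$ with its $j$th coordinate replaced by $q_j/4$. Then $|y^\circ|\le|y|/2$, so (2.1) gives

$$\sum_{X_i\notin H}\rho(X_i)=\int_{(q/2,q]}J(y^\circ)\,\mu_n(dy)\le I/2 .$$

The observations in $H$ thus contribute at least $I/2$ to the sum in (2.4). By the Cauchy–Schwarz inequality,

$$\sum_{X_i\in H}\rho(X_i)^2\ge\frac{I^2}{4N_q}.\tag{2.6}$$

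Next, let $g^*(x)=\mu_n\{y\in(q/2,q]:D(y+2q/K)\ge x\}$. On the cell, $y+2q/K\le(1+4/K)y$. Hence, by (2.1),

$$\sum_i\frac{g^*(X_i)}{\hat f_n(X_i)}=\int_{(q/2,q]}J\{D(y+2q/K)\}\,\mu_n(dy)\le4(1+4/K)^dI.\tag{2.7}$$

We now bound the left side of (2.7) from below. Let $X\in b$ and $X'\in b'$ be observations. Then $DX\le X'\le D(X+2q/K)$, so that

$$g^*(X')\ge g(X),\qquad 0<\hat f_n(X')\le\hat f_n(DX)\le\hat f_n(X).$$

If $X\in H$, then no point of the cell lies above $DX$, and so $\hat f_n(DX)\le\hat f_n(X)-g(X)$. Since $\rho/(1-\rho)\ge\rho+\rho^2$, in all cases

$$\frac{g^*(X')}{\hat f_n(X')}\ge\sigma(X):=\rho(X)+\rho(X)^2\,1_H(X).$$

Let $\sigma_b\in[0,2]$ be the largest value of $\sigma$ at an observation in $b$, or $0$ if there is none. The observations in $b'$ contribute to (2.7) at least

$$N(b')\sigma_b\ge4\sum_{X_i\in b}\sigma(X_i)-2\{4N(b)-N(b')\}_+ .$$

Summing over $b$ and using (2.6) gives

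$$4(1+4/K)^dI\ge4I+I^2/N_q-2W.$$

Thus $I^2\le N_q(CI/K+2W)$, and (2.5) follows from (2.4). ∎

Put $\gamma=1/(8d+8)$ and $\omega_q=\omega(8\min_jq_j)$.

**Corollary 2.3.** *If $1\le u\le s_q$, then*

$$P\big[M_q>C(u/s_q)^{2\gamma}+C\omega_q^{1/2}\big]\le Cs_qe^{-u}.\tag{2.8}$$

*If $s_q\ge1$, then*

$$\|M_q\|_2\le Cs_q^{-\gamma}+C\omega_q^{1/2}.\tag{2.9}$$

*Proof.* Write $s=s_q$. Choose $j$ so that $q_j$ is smallest, and let $K=\lceil(s/u)^{4\gamma}\rceil$. For each $b$,

$$4EN(b)-EN(b')=4n\int_b\big[f(x)-f\{D(x+q/K)\}\big]\,dx\ge0 .$$

Since $0\le f\le1$, the integral of $f(x)-f(x+q/K)$ over $(0,q]$ is at most $d|q|/K$. Also, for $z\le2q$,

$$f(z)-f(Dz)\le\mu\{y:y_j<4z_j\}\le\omega_q .$$

Therefore $\sum_b\{4EN(b)-EN(b')\}\le4s(d/K+\omega_q)$.

Each of the $2K^d$ counts $N(b)$, $N(b')$ is binomial with mean at most $4s$. By Bernstein's inequality, all of them are within $4\sqrt{su}$ of their means, except on an event of probability at most $4K^de^{-u}\le Cse^{-u}$. Our choice of $K$ gives $K^d\sqrt{u/s}\le2^d(u/s)^{4\gamma}$. So, off the exceptional event,

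$$N_q\le Cs,\qquad W\le Cs\{(u/s)^{4\gamma}+\omega_q\}.$$

Now (2.8) follows from (2.5).

For (2.9), take $u=\sqrt s$. Lemma 2.1 gives $\|M_q\|_4\le C$. The exceptional event therefore contributes at most $C(se^{-\sqrt s})^{1/4}\le Cs^{-\gamma}$ to $\|M_q\|_2$. ∎

### 2.2. Sums over cells

The possible values of $s_q$ form a geometric sequence with ratio $2$. Each value is taken by infinitely many cells, and the next lemma controls their total contribution. It is proved in the Appendix.

**Lemma 2.4.** *For all $y\in(0,\infty)^d$ and $v>0$,*

$$\sum_{|q|=v}\theta(q,y)^{1/2}\le C\Big(1+\log_+\frac{|y|}v\Big)^{d-1},\qquad \sum_{|q|\ge v}\theta(q,y)^{1/2}\le C\Big(1+\log_+\frac{|y|}v\Big)^{d}.\tag{2.10}$$

*Consequently, for every $s>0$,*

$$\sum_{q:s_q=s}\varphi(q)\le C\{\log n+\log_+(1/s)\}^{d-1}.\tag{2.11}$$

Let $\mathcal Q_n=\{q\in\mathcal Q:s_q\ge1,\ \max_jq_j\le n\}$. Every coordinate of such a $q$ lies in $[n^{-d},n]$. Hence

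$$\#\{q\in\mathcal Q_n:s_q=s\}\le C\ell_n\quad\text{for every }s,\qquad \#\mathcal Q_n\le C(\log n)^d.\tag{2.12}$$

Let $r(y)=\max_j|\log y_j|$. When (1.3) holds, put $e_q=\{1+r(q)\}^{-\kappa/2}$. Then $\sum_{q\in\mathcal Q}e_q<\infty$, because $\kappa>2d$.

**Proposition 2.5.** *Suppose that (1.3) holds.*

(i) *In (2.8) and (2.9), the term $C\omega_q^{1/2}$ may be replaced by $C_fe_q$.*

(ii) *If $s_q\ge1$, then*

$$\|M_q\|_2\le Cs_q^{-\gamma}\,1\{q\in\mathcal Q_n\}+C_fe_q.\tag{2.13}$$

*Proof.* For every $y\in(0,\infty)^d$,

$$\min_jy_j\le e^{-r(y)/(2d)}\qquad\text{or}\qquad|y|\ge e^{r(y)/2}.\tag{2.14}$$

Indeed, if the first inequality fails, then the largest coordinate equals $e^{r(y)}$ and the product of the others exceeds $e^{-r(y)/2}$.

(i) Apply (2.14) to $q$. In the first case, $\omega_q^{1/2}\le C_fe_q$ by (1.3). In the second case, Lemma 2.1 gives the deterministic bound $M_q\le2^d/|q|\le C_fe_q$.

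(ii) For $q\in\mathcal Q_n$ this follows from (i). For the other cells we use a tail bound for $\mu$. By (2.14), (1.3) and Markov's inequality,

$$\mu\{y:r(y)>r\}\le\omega(e^{-r/(2d)})+e^{-r/2}\le C_f(1+r)^{-\kappa},\qquad r\ge0.\tag{2.15}$$

Suppose that $s_q\ge1$ and that the largest coordinate $q_j$ exceeds $n$. Every coordinate of $q$ is then at least $q_j^{-d}$, so $r(q)\le d\log q_j$. By (2.15),

$$\varphi(q)\le q_j^{-1/2}+\mu\{y:y_j>q_j^{1/2}\}\le C_fe_q^2 .$$

Lemma 2.1 now gives $\|M_q\|_2\le2^d[\varphi(q)+\{\varphi(q)/s_q\}^{1/2}]\le C_fe_q$. ∎

### 2.3. Remarks on the condition

Condition (1.3) concerns only the behavior of $f$ at the origin, and is weaker than a Hölder condition of any order there. It holds for all finite mixtures, and for products of exponential or half-normal densities. It requires neither compact support nor a positive lower bound on $f$. Theorem 3.2(ii) below shows that it cannot simply be dropped from (1.4).

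## 3. Inconsistency at the origin

We first describe the observations that are responsible for the size of $\hat f_n(0)$.

### 3.1. Observations of small volume

An observation has the law of $(U_1Y_1,\dots,U_dY_d)$, where $Y$ has law $|y|\mu(dy)$ and the $U_j$ are independent uniform variables, independent of $Y$. The product $U_1\cdots U_d$ has density $(\log1/u)^{d-1}/(d-1)!$ on $(0,1)$. Hence $S_i=n|X_i|$ has density $p_n/n$, where

$$p_n(s)=\frac1{(d-1)!}\int\Big(\log_+\frac{n|y|}s\Big)^{d-1}\mu(dy)\le C\{\log n+\log_+(1/s)\}^{d-1}.\tag{3.1}$$

The inequality holds because $\int d\mu=\int|y|\,d\mu=1$.

By (2.3), an observation with small $S_i$ forces a spike of height at least $1/S_i$. Consider the sum of these heights,

$$T_n=\sum_{i=1}^n\frac{1\{S_i\le1\}}{S_i}.$$

Let $\mathbb S$ be the totally skewed stable variable of index one with

$$Ee^{it\mathbb S}=\exp\int_0^\infty\big(e^{itx}-1-itx1\{x\le1\}\big)\frac{dx}{x^2}.$$

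It satisfies $xP(\mathbb S>x)\to1$ as $x\to\infty$; see Feller (1971), Chapter XVII.

**Lemma 3.1.** *If (1.3) holds, then $T_n/\ell_n-\log\ell_n\Rightarrow\mathbb S$.*

The calculation is given in the Appendix.

### 3.2. Densities that satisfy (1.3)

The spikes can share atoms of $\mu_n$, and $\mu_n$ has many other atoms as well. Both effects turn out to be of order at most $\ell_n$.

**Proposition 3.2.** *If (1.3) holds, then $E|\hat f_n(0)-T_n|\le C_f\ell_n$.*

*Proof.* We begin with the upper bound. By the equality in (2.1),

$$\mu_n\{y:n|y|\le1\}=\int_{n|y|\le1}\frac{J(y)}{n|y|}\,\mu_n(dy)=\sum_i\frac1{\hat f_n(X_i)}\int_{y\ge X_i,\ n|y|\le1}\frac{\mu_n(dy)}{n|y|}.$$

Since $y\ge X_i$ implies $n|y|\ge S_i$, the $i$th term is at most $1\{S_i\le1\}/S_i$. Therefore

$$\hat f_n(0)-T_n\le\sum_{s_q>1}M_q .$$

By (2.12) and (2.13), the right side has mean at most $C\ell_n+C_f$.

For the lower bound, let $N^\circ(y)=\#\{i:X_i\le y,\ S_i\le1\}$. By (2.3),

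$$T_n\le\sum_{i:S_i\le1}\hat f_n(X_i)=\int N^\circ\,d\mu_n\le\hat f_n(0)+\sum_{q\in\mathcal Q}\{N^\circ(q)-1\}_+M_q.\tag{3.2}$$

If $s_q\le1$, Lemma 2.1 bounds the mean of the $q$th term by

$$2^dE\{N_q(N_q-1)\}/s_q\le2^ds_q\varphi(q).$$

By (2.11), these bounds sum to at most $C\ell_n$.

Now let $s_q>1$. Since $f\le1$,

$$EN^\circ(q)\le s_qP(U_1\cdots U_d\le1/s_q)=\sum_{k<d}\frac{(\log s_q)^k}{k!}.$$

Also $EN^\circ(q)\le\int_0^1p_n(s)\,ds\le C\ell_n$. As $N^\circ(q)$ is binomial,

$$\|N^\circ(q)\|_2\le C\min\{(1+\log s_q)^{d-1},\ \ell_n\}.$$

The Cauchy–Schwarz inequality, (2.13) and (2.12) now give

$$\sum_{s_q>1}E\{N^\circ(q)M_q\}\le C\sum_{q\in\mathcal Q_n}s_q^{-\gamma}(1+\log s_q)^{d-1}+C_f\ell_n\sum_qe_q\le C_f\ell_n .$$

So the last sum in (3.2) has mean at most $C_f\ell_n$. ∎

**Theorem 3.1.** *Suppose that $f$ is bounded and satisfies (1.3), and let*

$$V_n=\frac{\hat f_n(0)}{f(0)\ell_n}-\log\ell_n .$$

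(i) *$V_n=\mathbb S_n+R_n$, where $\mathbb S_n\Rightarrow\mathbb S$ and $\sup_nE|R_n|<\infty$.*

(ii) *The sequence $V_n$ is tight, and every subsequential weak limit $V$ satisfies $xP(V>x)\to1$ as $x\to\infty$.*

(iii) *As $n\to\infty$,*

$$\frac{\hat f_n(0)}{(\log n)^{d-1}\log\log n}\xrightarrow{P}\frac{f(0)}{(d-2)!}.$$

*Proof.* (i) Take $\mathbb S_n=T_n/\ell_n-\log\ell_n$, and apply Lemma 3.1 and Proposition 3.2.

(ii) The pairs $(\mathbb S_n,R_n)$ are tight. So any subsequential limit can be written as $V=\mathbb S+R$, where $E|R|<\infty$ by Fatou's lemma. For $0<\delta<1$,

$$P\{\mathbb S>(1+\delta)x\}-P(|R|>\delta x)\le P(V>x)\le P\{\mathbb S>(1-\delta)x\}+P(|R|>\delta x).$$

Since $xP(|R|>\delta x)\to0$, the claim follows on multiplying by $x$ and letting $x\to\infty$ and then $\delta\to0$.

(iii) This follows from tightness, because $\log\ell_n\sim(d-1)\log\log n$. ∎

In particular, $P\{\hat f_n(0)\le M(\log n)^{d-1}\}\to0$ for every $M$ and every $f$ that satisfies (1.3). This disproves the conjecture of Pavlides and Wellner.

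### 3.3. Arbitrary bounded densities

Without (1.3) the estimator can be larger, but by less than one power of $\log n$.

**Theorem 3.2.** (i) *For every bounded density of the form (1.1), $\hat f_n(0)=o_P\{(\log n)^d\}$.*

(ii) *For every positive sequence $\varepsilon_n\to0$, there is a density of the form (1.1) with $f(0)=1$ for which*

$$\limsup_{n\to\infty}P\{\hat f_n(0)\ge\varepsilon_n(\log n)^d\}=1 .$$

*Proof.* (i) By (2.1), every atom of $\mu_n$ lies above an observation. By (3.1),

$$P\{\min_iS_i\le(\log n)^{-d}\}=O(1/\log n).$$

We may therefore ignore the cells with $s_q\le(\log n)^{-d}$. Fix $\delta>0$. The remaining cells are covered by four groups.

First, the cells with $(\log n)^{-d}<s_q<1$ involve $O(\log\log n)$ values of $s_q$. By Lemma 2.1 and (2.11), their total expected mass is $O(\ell_n\log\log n)$.

Second, the cells with $|q|>\delta$ have total mass at most $2^d/\delta$, because $\int|y|\,d\mu_n=1$.

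Third, if $q\in\mathcal Q_n$ and $|q|\le\delta$, then $\omega_q\le\omega(8\delta^{1/d})$. By (2.9) and (2.12), these cells have total expected mass at most

$$C\ell_n+C\,\omega(8\delta^{1/d})^{1/2}(\log n)^d .$$

Fourth, if $s_q\ge1$ and $\max_jq_j>n$, then $\theta(q,y)\le\min(1,\max_jy_j/n)$. By Lemma 2.1 and (2.10), these cells have total expected mass at most

$$C\int\{1+\log_+(n|y|)\}^d\min(1,\max_jy_j/n)^{1/2}\,\mu(dy).$$

This is $o\{(\log n)^d\}$ by dominated convergence.

Since $\omega(t)\to0$ as $t\downarrow0$, assertion (i) follows from Markov's inequality on letting $n\to\infty$ and then $\delta\to0$.

(ii) Let $c=(3/4)^{d-1}/\{4(d-1)!\}$. Choose $n_1<n_2<\cdots$ so that $\varepsilon_{n_k}\le c2^{-k-2}$ and $2^{-k}(\log n_k)^d\to\infty$. Let $\mu$ put mass $2^{-k}/n_k$ at each of the points

$$y_{k,l}=\big(n_k^{(d+1)l},\ n_k^{-(d+1)l},\ 1,\dots,1\big),\qquad k\ge1,\ 1\le l\le n_k .$$

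Since $|y_{k,l}|=1$, this defines a density with $f(0)=1$. An observation is generated by drawing a label $(k,l)$ with probability $2^{-k}/n_k$, and then a uniform point of $(0,y_{k,l}]$.

Take $n=n_k$. Call $X_i$ *marked* if the first component of its label is $k$ and $1\le S_i\le n^{1/4}$. Let $Z$ be the sum of $1/S_i$ over the marked observations. As in (3.1),

$$EZ=\frac{2^{-k}}{(d-1)!}\int_1^{n^{1/4}}\{\log(n/s)\}^{d-1}\frac{ds}s\ge c2^{-k}(\log n)^d .$$

The variable $Z$ is a sum of independent terms in $[0,1]$, so $\operatorname{Var}Z\le EZ$. Hence $P(Z\ge EZ/2)\to1$ as $k\to\infty$.

The expected number of pairs of marked observations with the same label is at most $\{n^{1/4}(\log n)^{d-1}\}^2/n$, which tends to zero. Suppose that there is no such pair. A marked observation with label $(k,l)$ has $|X_i|\ge1/n$, and so $X_i\ge y_{k,l}/n$. Any $y$ that lies above two marked observations thus has $|y|\ge n^{d+1}n^{-d}=n$. The sets $\{y:y\ge X_i,\ |y|<n\}$, for marked $X_i$, are therefore disjoint.

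Since $\mu_n\{y:|y|\ge n\}\le1/n$, (2.3) gives

$$\hat f_n(0)\ge\sum_{X_i\text{ marked}}\Big(\frac1{S_i}-\frac1n\Big)\ge Z-1 .$$

Finally, $EZ/2-1\ge\varepsilon_n(\log n)^d$ for large $k$. ∎

## 4. Consistency near the boundary

The results of Section 2 also show how far the spikes reach into the support. The relevant measure of the distance from $x$ to the boundary is $n|x|$.

### 4.1. Sufficient conditions

**Theorem 4.1.** *Suppose that $f$ is bounded and continuous and satisfies (1.3).*

(i) *If $x_n$ is a nonrandom sequence with $n|x_n|\to\infty$, then $\hat f_n(x_n)-f(x_n)\xrightarrow{P}0$.*

(ii) *If $a_n/\log\log n\to\infty$, then*

$$\sup_{x:\,n|x|\ge a_n}|\hat f_n(x)-f(x)|\xrightarrow{P}0.\tag{4.1}$$

*Proof.* Fix $t>0$. For $x\ge t\mathbf 1$ and $0<\delta<t/2$, monotonicity gives

$$f(x+\delta\mathbf 1)-\delta^{-d}\!\int|\hat f_n-f|\ \le\ \hat f_n(x)\ \le\ f(x-\delta\mathbf 1)+\delta^{-d}\!\int|\hat f_n-f| .$$

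The density $f$ is uniformly continuous on $[t/2,\infty)^d$, because it is continuous and $f(x)\le1/|x|$. So (2.2) implies that $\hat f_n\to f$ uniformly on $[t,\infty)^d$ a.s.

For general $x$, let $x^t$ be the coordinatewise maximum of $x$ and $t\mathbf 1$. Then $0\le f(x)-f(x^t)\le\omega(t)$, and

$$0\le\hat f_n(x)-\hat f_n(x^t)\le\Gamma_n(x,t):=\sum_{q\ge x,\ \min_jq_j<2t}M_q .$$

It remains to show that $\Gamma_n$ is negligible when $n\to\infty$ and then $t\downarrow0$. Put $\eta(t)=\sum_{\min_jq_j<2t}e_q$, which tends to zero with $t$. Let $q^x$ be the smallest element of $\mathcal Q$ with $q^x\ge x$. For each $k\ge0$,

$$\#\{q\ge x:\ s_q=2^ks_{q^x}\}\le(k+1)^{d-1}.\tag{4.2}$$

(i) By (2.13) and (4.2), $E\Gamma_n(x_n,t)\le C(n|x_n|)^{-\gamma}+C_f\eta(t)$ for large $n$. This proves (i).

(ii) By (2.13), the cells with $s_q\ge1$ and $q\notin\mathcal Q_n$ have total expected mass at most $C_f\sum_{r(q)>\log n}e_q$, which tends to zero.

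For the other cells, let $u(s)=d\log\log n+2\log s$. For large $n$, $u(s)\ge1$ and $u(s)/s$ is decreasing on $[a_n,\infty)$. Moreover, $u(a_n)/a_n\to0$. By Proposition 2.5(i) and (2.12),

$$M_q\le C\{u(s_q)/s_q\}^{2\gamma}+C_fe_q\qquad\text{for all }q\in\mathcal Q_n\text{ with }s_q\ge a_n,$$

except on an event of probability at most

$$C(\log n)^{-d}\sum_{q\in\mathcal Q_n}s_q^{-1}=O(1/\log n).$$

Using (4.2) and the inequality $u(2^ks)\le(1+2k)u(s)$, we obtain

$$\sup_{n|x|\ge a_n}\Gamma_n(x,t)\le C\{u(a_n)/a_n\}^{2\gamma}+C_f\eta(t)+o_P(1).$$

This proves (4.1). ∎

### 4.2. Necessity

The condition on $a_n$ in Theorem 4.1(ii) cannot be weakened for any bounded density.

**Theorem 4.2.** *If $f$ is bounded and $\liminf_na_n/\log\log n<\infty$, then (4.1) fails.*

*Proof.* Suppose that (4.1) holds. After passing to a subsequence and increasing $a_n$, we may assume that $a_n=A\log\log n$ for a constant $A>0$. We will find a box that contains too many observations for (2.1) to hold. In this proof, vectors are multiplied coordinatewise.

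Choose $z_0\in\mathcal Q$ with coordinates within a factor $2$ of each other, and with $a_n\le m:=n|z_0|<2a_n$. For $1\le l\le L:=\lfloor(\log n)/(4d)\rfloor$, put

$$z_l=(2^l,2^{-l},1,\dots,1)\,z_0,\qquad B_l=(16z_l,32z_l].$$

The boxes $B_l$ are disjoint, and $z_l\to0$ uniformly in $l$. Hence $EN(B_l)=\{1+o(1)\}16^dm$, uniformly in $l$.

Fix $\beta>0$ with $2A16^d\beta^2\le1/2$. By Stirling's formula and the inequality $(1+\beta)\log(1+\beta)-\beta\le\beta^2/2$, for large $n$,

$$P\{N(B_l)\ge(1+\beta)16^dm\}\ge\exp(-\beta^216^dm)\ge(\log n)^{-1/2}.$$

Multinomial counts $Y_l$ satisfy $P(Y_l\le k_l\text{ for all }l)\le\prod_lP(Y_l\le k_l)$ [Mallows (1968)]. So, with probability tending to one, there is an $l$ for which

$$N(B_l)\ge(1+\beta)16^dm.\tag{4.3}$$

Let $z=z_l$ for the first such $l$, and let $z=z_1$ if there is none.

The point $z$ depends only on $N(B_1),\dots,N(B_L)$. Given these counts, the observations outside $\bigcup_lB_l$ are independent, with density proportional to $f$ on that set. Their number is $n\{1-o_P(1)\}$.

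Let $G$ be a fixed bounded box that lies either in $\{x:|x|\le16^d\}$ or in $(0,32]^d\setminus(16,32]^d$. Then $zG$ meets none of the $B_l$. Since $m\to\infty$, Chebyshev's inequality, applied conditionally, gives

$$N(zG)/m\xrightarrow{P}\operatorname{vol}(G).\tag{4.4}$$

We claim that for each fixed $w\in\mathcal Q$,

$$\hat f_n(zw)\le1+o_P(1).\tag{4.5}$$

The atoms above $zw$ lie in the cells with upper corners $zq$, where $q\in\mathcal Q$ and $q\ge w$. Only finitely many of these $q$ have $|q|\le2^d$. For each of them, apply Proposition 2.2 to $zq$, with $j=1$ and $K$ fixed. All the boxes involved lie in $z(0,8q]$, and $|8q|\le16^d$. So (4.4) gives $N_{zq}/s_{zq}\to1$ and $W/s_{zq}\to0$ in probability. Since $K$ is arbitrary, $M_{zq}\to0$ in probability.

The cells with $|q|>2^d$ are covered by the orthants $\{y:y\ge zv\}$, where $v$ runs through the finitely many minimal elements of

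$$\{v\in\mathcal Q:v\ge w/2,\ |v|\ge1\}.$$

For these $v$ we have $n|zv|\ge a_n$ and $zv\to0$. By (4.1), each of the orthants has $\mu_n$-mass $1+o_P(1)$. For the same reason, so does their intersection. Their union therefore has mass $1+o_P(1)$, which proves (4.5).

Now take $w=\delta\mathbf 1$, where $\delta<1$ is a power of $2$. By (2.1) and (4.3)–(4.5),

$$32^d\ge\frac{J(32z)}m\ge\frac{N(\delta z,32z]}{m\,\hat f_n(\delta z)}\ge(32-\delta)^d+\beta16^d-o_P(1).$$

This is impossible when $\delta$ is small. ∎

## 5. Discussion

The behavior of the Grenander estimator at the origin changes when $d\ge2$. In one dimension, only a bounded number of observations have $S_i\le1$, and the limit (1.2) is random. In higher dimensions about $\ell_n$ observations do so, spread over many different aspect ratios. Proposition 3.2 shows that their spikes add up, to within an error of order $\ell_n$. A sum of $\ell_n$ independent terms with tails of index one concentrates at $\ell_n\log\ell_n$, and this explains the factor $\log\log n$.

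Theorem 3.1 shows that $\hat f_n(0)/(\ell_n\log\ell_n)$ is a consistent estimator of $f(0)$. No deterministic rescaling achieves this when $d=1$. However, the error is of exact order $1/\log\log n$. Theorem 4.1(i) offers an alternative, which is to evaluate $\hat f_n$ at a point $x_n\to0$ with $n|x_n|\to\infty$, as Kulikov and Lopuhaä (2006) proposed in one dimension. For uniform consistency the threshold is $\log\log n$. Thresholds of this kind also occur in ratio limit theorems for empirical measures; see Alexander (1987).

Two finer questions are not answered here. We have not proved that $V_n$ converges in distribution. That would follow if the remainder $R_n$ in Theorem 3.1 converged in probability to a constant, whereas we show only that it is bounded in mean. We also do not know the weakest condition on $\omega$ under which (1.4) holds.

## Appendix

**Proof of Lemma 2.4.** Put $t_j=\log_2(q_j/y_j)$. Then $t$ ranges over a translate of $\mathbb Z^d$, and $\theta(q,y)=2^{-\sum_j(t_j)_+}$.

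Suppose that $|q|=v$, and let $\lambda=\log_2(|y|/v)$, so that $\sum_jt_j=-\lambda$. If $k\le\sum_j(t_j)_+<k+1$, then $|t_j|\le k+1+\lambda_+$ for every $j$. There are at most $(2k+3+2\lambda_+)^{d-1}$ such $q$, because $d-1$ coordinates determine the last. Hence

$$\sum_{|q|=v}\theta(q,y)^{1/2}\le\sum_{k\ge0}2^{-k/2}(2k+3+2\lambda_+)^{d-1}\le C(1+\lambda_+)^{d-1}.$$

This is the first bound in (2.10).

For the second bound, at most $1+\lambda_+$ values of $|q|$ lie in $[v,|y|]$, and the first bound applies to each of them. If $|q|>|y|$ and $\sum_j(t_j)_+<k+1$, then $|t_j|\le k+1$ for every $j$. So the cells with $|q|>|y|$ contribute at most $\sum_k2^{-k/2}(2k+3)^d\le C$.

Finally, (2.11) follows by taking $v=s/n$ in the first bound and integrating against $\mu$. Here we use $\theta\le\theta^{1/2}$ and $\int(\log_+|y|)^{d-1}d\mu\le C\int|y|\,d\mu=C$. ∎

**Proof of Lemma 3.1.** For $a\ge1$ and real $z$,

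$$|(a+z)_+^{d-1}-a^{d-1}|\le Ca^{d-2}(1+|z|)^{d-1}.$$

By (2.15), $\int r(y)^{d-1}\mu(dy)<\infty$. Taking $a=\log n$ and $z=\log(|y|/s)$ in (3.1) therefore gives

$$|p_n(s)-\ell_n|\le C_f(\log n)^{d-2}\{1+\log(1/s)\}^{d-1},\qquad0<s\le1.\tag{A.1}$$

Fix a real $t$. Then $E\exp(itT_n/\ell_n)=(1+\psi_n/n)^n$, where

$$\psi_n=\int_0^1\{e^{it/(\ell_ns)}-1\}\,p_n(s)\,ds .$$

Since $|\psi_n|\le C\ell_n$, we have $(1+\psi_n/n)^n=e^{\psi_n+o(1)}$. By (A.1), replacing $p_n(s)$ by $\ell_n$ changes $\psi_n$ by at most

$$C_f(\log n)^{d-2}\int_0^1\min\Big(2,\frac{|t|}{\ell_ns}\Big)\{1+\log(1/s)\}^{d-1}ds=O\Big\{\frac{(\log\log n)^d}{\log n}\Big\}.$$

The substitution $x=1/(\ell_ns)$ now gives

$$\psi_n-it\log\ell_n=\int_{1/\ell_n}^\infty\big(e^{itx}-1-itx1\{x\le1\}\big)\frac{dx}{x^2}+o(1).$$

The right side converges to the exponent that defines $\mathbb S$, and Lévy's continuity theorem completes the proof. ∎
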